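\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\title{The free product as a complete topological group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pit}{\pi_1^{\tau}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
We prove that the free topological product of any family of completely metrizable groups is Raikov complete, and that it is Weil complete when the factors are. The same holds for families of complete $\omega$-narrow groups and for families of locally compact groups. This is the counterpart, for free products, of Uspenskij's completeness theorem for free topological groups. The proof needs no description of the free product topology: a Fox derivative locates the limit of a Cauchy net, and an approximation of isometric actions shows that the net converges to it. We also show that the topological fundamental group $\pit$ of every one-dimensional Peano continuum is Weil complete and, answering a question of Brazas, that $\pit$ preserves arbitrary products.
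\end{abstract}

\section{Introduction}

Free groups and free products have topological counterparts, the free topological group $F_M(X)$ of Markov and the free topological product of Graev \cite{Gr50}. Each carries the finest group topology compatible with its generators. This makes it easy to map out of these groups and hard to decide anything about their internal structure. A basic test is completeness: does every Cauchy net of words converge to a word? For free topological groups the answer took several decades. Graev \cite{Gr48} treated compact spaces, Uspenskij \cite{Us90} proved that $F_M(X)$ is Weil complete for every metrizable $X$, and Sipacheva \cite{Si00} proved the same for every Dieudonn\'e complete $X$. The abelian and Boolean versions are in \cite{Tk83,ST25}.

Much less has been known about free products. A free product of finitely many $k_\omega$-groups is a $k_\omega$-group \cite{Ka75,Or74} and is therefore complete \cite{HM74}. This covers $\sigma$-compact locally compact groups, but no Polish group which fails to be locally compact. We know of no earlier result that decides the question even for $\Z^\omega\ast\Z^\omega$. Nor can one hope to exhibit a complete metric, since every completely metrizable group topology on a non-trivial free product is discrete \cite{Sl13}.

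The question also has a geometric meaning. Brazas \cite{Br} gave the fundamental group a natural group topology, written $\pit(X)$, and showed that free topological groups and free topological products are the fundamental groups of generalized wedges of circles and of wedges of spaces. Completeness of $\pit(X)$ says that no ideal loops have to be added to account for limits of homotopy classes.

The main result of this paper (Theorem \ref{main}) is that \emph{the free topological product of an arbitrary family of completely metrizable groups is Raikov complete, and is Weil complete if the factors are}. The theorem applies equally to complete $\omega$-narrow groups, such as closed subgroups of products of Polish groups, and to locally compact groups. We do not settle the case of arbitrary complete groups.

Everything reduces to the group $Q\ast\langle t\rangle$ obtained by adjoining one free generator to a group $Q$. The normal closure of $t$ is algebraically free on the conjugates $gtg^{-1}$. When $Q$ is locally compact it is the free topological group on $Q$, and Sipacheva's theorem applies. Without compact neighborhoods this argument is not available, and we proceed in two steps. First, the Fox derivative \cite{Fo53} turns a Cauchy net of words into a Cauchy net of integral chains, whose limit has finite support. This produces a word to which the net converges in a coarse topology given by Graev seminorms. Second, every continuous isometric action of $Q\ast\langle t\rangle$ with a dense orbit is shown to be the limit of a \emph{sequence} of actions which see only the coarse topology. A convergent sequence of actions is equicontinuous, and this allows the two limits to be exchanged. The approximating actions are built from Kat\v{e}tov functions and Graev seminorms, following a method of Uspenskij \cite{Us08}.

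Section 2 fixes notation and Section 3 develops the two tools. Section 4 contains the main theorem, followed by results on fundamental groups. In particular, $\pit(X)$ is Weil complete for every one-dimensional Peano continuum $X$ (Theorem \ref{peano}), although its image in the first shape group need not be closed.

\section{Preliminaries and notation}

We refer to \cite{AT08} for the general theory of topological groups. A net $(g_\alpha)$ in a topological group $G$ is \emph{left Cauchy} if $g_\alpha^{-1}g_\beta\to1$, and \emph{Cauchy} if in addition $g_\beta g_\alpha^{-1}\to1$. A Hausdorff group is \emph{Weil complete} if every left Cauchy net converges and \emph{Raikov complete} if every Cauchy net converges. A metrizable group is Raikov complete exactly when it is completely metrizable, and locally compact groups are Weil complete. The group $G$ is \emph{$\omega$-narrow} if it is covered by countably many left translates of each neighborhood of the identity.

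The \emph{free topological product} $\ast_{i\in I}G_i$ is the abstract free product with the finest group topology for which the inclusions of the factors are continuous. A homomorphism from it to a topological group is continuous as soon as it is continuous on each factor. The factors will always be Hausdorff, and then so is the product \cite{Gr50}.

A \emph{seminorm} on $G$ is a non-negative function $N$ with $N(1)=0$, $N(g^{-1})=N(g)$ and $N(gh)\le N(g)+N(h)$. We also write $N(g,h)=N(g^{-1}h)$. Seminorms and pseudometrics may take the value $\infty$. The set of bounded continuous seminorms on $G$ is denoted $\Nn(G)$. It generates the left uniformity of $G$. Let $\overline G$ be the completion of $G$ in this uniformity. Each $N\in\Nn(G)$ extends to a pseudometric on $\overline G$ which is invariant under left translation by $G$. In general $\overline G$ is not a group, even when $G$ is Raikov complete.

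A \emph{$G$-space} is a pseudometric space $(M,d)$ on which $G$ acts by isometries so that every orbit map $g\mapsto gx$ is continuous. Each $N\in\Nn(G)$ determines a complete metric $G$-space, the Hausdorff completion of $(G,N)$. It has a basepoint $o$ with dense orbit such that $d(go,o)=N(g)$. If $M$ is any complete metric $G$-space and $g\in\overline G$ is the limit of a net $(g_i)$ in $G$, then $gx=\lim g_ix$ defines an isometric embedding of $M$ onto a closed subset $gM$.

The group $\pit(X)$ of a based space is $\pi_1(X)$ with the finest group topology for which the map $\Omega(X)\to\pi_1(X)$ on the loop space is continuous. Thus a homomorphism from $\pit(X)$ to a topological group is continuous as soon as its composite with this map is continuous. By \cite[\S3]{Br}, $\pit$ is a homotopy invariant functor which preserves finite products and takes polyhedra to discrete groups.

\begin{lemma}\label{criterion}
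Let a topological group $P$ act by isometries on a pseudometric space $M$.
\begin{enumerate}
\item If $P=\ast_iG_i$ and $M$ is a $G_i$-space for each $i$, then $M$ is a $P$-space.
\item If $P=\pit(X)$ and $\gamma\mapsto[\gamma]x$ is continuous on $\Omega(X)$ for each $x\in M$, then $M$ is a $P$-space.
\end{enumerate}
\end{lemma}

\begin{proof}
The bijective isometries of $M$ form a (possibly non-Hausdorff) topological group under pointwise convergence. Apply the two universal properties.
\end{proof}

\section{Limits of words}

\subsection{Cauchy nets of integral chains}

Let $E$ be a uniform space with Hausdorff completion $\overline E$, and let $\Z[E]$ be the free abelian group on $E$. A \emph{test function} is a bounded, uniformly continuous function $f:E\to\mathbb R$. It extends to $\overline E$, and we write $\langle m,f\rangle=\sum c_if(x_i)$ for $m=\sum c_ix_i$. For a pseudometric $\sigma$ on $E$ put
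\[
\|m\|_\sigma=\inf\Big\{\sum_i\sigma(x_i,y_i)\ \Big|\ m=\sum_i(x_i-y_i)\Big\},
\]
where $\inf\emptyset=\infty$. If $f$ is $1$-Lipschitz for $\sigma$, then $|\langle m,f\rangle|\le\|m\|_\sigma$.

The next lemma is a form of the completeness of free abelian topological groups \cite{Tk83}. We include a proof of the version that we need.

\begin{lemma}\label{chains}
Let $(m_\alpha)$ be a net in $\Z[E]$ which is Cauchy for $\|\cdot\|_\sigma$ whenever $\sigma\le1$ is a uniformly continuous pseudometric. Then there is $m\in\Z[\overline E]$ such that $\langle m_\alpha,f\rangle\to\langle m,f\rangle$ for every test function $f$.
\end{lemma}

\begin{proof}
Let $B_n$ be the set of elements $\sum c_ix_i$ with $\sum|c_i|\le n$. We claim that there is an $n$ such that, for all $\sigma$ and all $\eps>0$, the $\|\cdot\|_\sigma$-distance from $m_\alpha$ to $B_n$ is eventually less than $\eps$.

Suppose not. For each $n\ge1$ choose $\sigma_n$ and $\eps_n>0$ so that the $\|\cdot\|_{\sigma_n}$-distance from $m_\alpha$ to $B_{3n}$ is at least $\eps_n$ for cofinally many $\alpha$. The pseudometric $\sigma=\sup_n\min(\sigma_n/\eps_n,1/n)$ is uniformly continuous. Choose $\alpha$ with $\|m_\beta-m_\alpha\|_\sigma<1$ for all $\beta\ge\alpha$, and then $n$ with $m_\alpha\in B_n$. For $\beta\ge\alpha$ write $m_\beta-m_\alpha=\sum(x_i-y_i)$ with $\sum\sigma(x_i,y_i)<1$. Fewer than $n$ terms satisfy $\sigma_n(x_i,y_i)/\eps_n\ge1/n$, and the sum of $\sigma_n(x_i,y_i)$ over the other terms is less than $\eps_n$. So every such $m_\beta$ is at distance less than $\eps_n$ from $B_{3n}$. This contradiction proves the claim.

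Identify the algebra of test functions with $C(S)$, where $S$ is the Samuel compactification of $E$. The limit $\Lambda(f)=\lim\langle m_\alpha,f\rangle$ exists for every $f$. By the claim, $\Lambda$ is a pointwise limit of elements of $B_n$. The functionals $f\mapsto\sum_{i=1}^nc_if(z_i)$ with $c_i\in\{0,\pm1\}$ and $z_i\in S$ form a compact set containing $B_n$. Hence $\Lambda(f)=\sum c_if(z_i)$ for finitely many distinct $z_i\in S$ and non-zero integers $c_i$.

It remains to show that a net in $E$ converging to one of the $z_i$ is Cauchy. Choose a continuous $f_0:S\to[0,1]$ equal to $1$ at $z_i$ and to $0$ at the other $z_j$. Let $\sigma\le1$ be any uniformly continuous pseudometric for which $f_0$ is $1$-Lipschitz, and let $\eps>0$. Choose $\alpha$ with $\|m_\beta-m_\alpha\|_\sigma\le\eps$ for $\beta\ge\alpha$, and a non-empty finite set $T$ containing the support of $m_\alpha$. The function $f=\min(f_0,\sigma(\cdot,T))$ is $1$-Lipschitz and vanishes on $T$. Therefore $f(z_i)\le|\Lambda(f)|\le\eps$. It follows that for some $x\in T$ the extension of $\sigma(\cdot,x)$ is at most $\eps$ at $z_i$. A net converging to $z_i$ is thus eventually within $2\eps$ of $x$.
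\end{proof}

Our Cauchy nets of chains come from cocycles.

\begin{lemma}\label{cocycle}
Let $P=\ast_iG_i$ act on $E$, and let the uniformity of $E$ be generated by a directed family of pseudometrics each of which makes $E$ a $P$-space. Let $b:P\to\Z[E]$ satisfy $b(vw)=b(v)+v\,b(w)$. Suppose that for each non-discrete factor $G_i$ there is $m_i\in\Z[E]$ with $b(g)=gm_i-m_i$ for all $g\in G_i$. Then for every uniformly continuous pseudometric $\sigma\le1$ on $E$, the map $b$ is uniformly continuous from the left uniformity of $P$ to $\|\cdot\|_\sigma$.
\end{lemma}

\begin{proof}
Choose multiples $\sigma_n$ of members of the family so that $\sigma_n(x,y)<1/n$ implies $\sigma(x,y)<1/(n+1)$. Then $\sup_n\min(\sigma_n,1/n)$ is invariant, uniformly continuous and at least $\sigma$. So we may assume that $(E,\sigma)$ is a $P$-space.

The action $w\cdot m=b(w)+wm$ of $P$ on $\Z[E]$ is isometric for $\|\cdot\|_\sigma$. If $g$ lies in a non-discrete factor $G_i$, then $g\cdot m-m=g(m+m_i)-(m+m_i)$, whose norm tends to $0$ as $g\to1$. By Lemma \ref{criterion}, $\Z[E]$ is a $P$-space. Hence $\|b(w)-b(v)\|_\sigma=\|(v^{-1}w)\cdot0\|_\sigma$ tends to $0$ as $v^{-1}w\to1$.
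\end{proof}

\subsection{Graev seminorms and the Fox derivative}

From now until the end of Section 4.1, $Q$ is a Hausdorff topological group and $P=Q\ast\langle t\rangle$, where $\langle t\rangle$ is discrete and infinite cyclic. Let $K$ be the kernel of the retraction $P\to Q$ which kills $t$. Then $P=K\rtimes Q$, and $K$ is algebraically free on the elements $t_g=gtg^{-1}$, $g\in Q$.

Let $F\supseteq K$ be the abstract free group on the symbols $t_g$, $g\in\Qb$. The group $Q$ acts on $F$ by $q\cdot t_g=t_{qg}$, and $P$ is a subgroup of $F\rtimes Q$.

Consider a word $W=t_{g_1}^{\eps_1}\cdots t_{g_m}^{\eps_m}$ with $\eps_i=\pm1$, not necessarily reduced. A \emph{scheme} on $W$ is a partition of $\{1,\dots,m\}$ into non-crossing pairs $\{i,j\}$ with $\eps_i=-\eps_j$. Given $\rho\in\Nn(Q)$, the \emph{cost} of the scheme is the sum of $\rho(g_i,g_j)$ over its pairs. Let $\Gamma_\rho(W)$ be the least cost of a scheme, or $\infty$ if there is none. This is the construction of Graev \cite{Gr48}.

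The value $\Gamma_\rho(W)$ depends only on the element of $F$ represented by $W$. Indeed, an inserted cancelling pair can be paired with itself. If a cancelling pair is deleted, its two letters were either paired together or had partners which can now be paired with each other, and the cost does not increase. It follows that $\Gamma_\rho$ is a seminorm on $F$, invariant under conjugation and under $Q$.

If $l\in F$ has subscripts $g_1,\dots,g_m$, then
\begin{equation}\label{orbit}
\Gamma_\rho(l,q\cdot l)\le\sum_i\rho(g_i,qg_i)\longrightarrow0\qquad\text{as }q\to1.
\end{equation}
So $(F,\Gamma_\rho)$ is a $P$-space for the action $(kq)l=k(q\cdot l)$.

\begin{proposition}\label{fox}
Let $(k_\alpha)$ be a net in $K$ which is left Cauchy in $P$. Then there is $k\in F$ such that $\Gamma_\rho(k,k_\alpha)\to0$ for every $\rho\in\Nn(Q)$.
\end{proposition}

\begin{proof}
Give $F$ the group topology defined by the seminorms $\Gamma_\rho$. They are conjugation invariant, so the Hausdorff completion $\widehat F$ is a group. Since each $(F,\Gamma_\rho)$ is a $P$-space, the net $(k_\alpha)$ has a limit $\kappa\in\widehat F$. We must show that $\kappa$ lies in the image of $F$.

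Let $E=F\times\Qb$ have the product uniformity, so that $\overline E=\widehat F\times\Qb$. Let $F\rtimes Q$ act on $E$ by $k(l,g)=(kl,g)$ and $q(l,g)=(q\cdot l,qg)$. The \emph{Fox derivative} is the map $D:F\to\Z[E]$ determined by
\[
D(t_g)=(1,g),\qquad D(kl)=D(k)+kD(l).
\]
It commutes with the action of $Q$. Hence $b(kq)=D(k)$ is a cocycle on $P$ which vanishes on $Q$. By Lemmas \ref{cocycle} and \ref{chains}, there is a finite sum $m=\sum c_i(l_i,g_i)\in\Z[\widehat F\times\Qb]$ which is the limit of $D(k_\alpha)$ on all test functions.

Let $f$ be a test function on $F$. Since $\Gamma_\rho(kt_g,lt_h)\le\Gamma_\rho(k,l)+\rho(g,h)$, the formula $\partial f(l,g)=f(lt_g)-f(l)$ defines a test function on $E$. The sum $\langle D(k),\partial f\rangle$ telescopes to $f(k)-f(1)$. Pass to the limit along $(k_\alpha)$. Test functions separate the points of $\widehat F$, so we obtain
\[
\kappa-1=\sum_ic_i\,(l_it_{g_i}-l_i)\qquad\text{in }\Z[\widehat F].
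\]
On each side, add the coefficients of those elements which lie in the image of $F$. The right side gives $0$, because $l_it_{g_i}$ lies in this subgroup exactly when $l_i$ does. The left side gives $0$ only if $\kappa$ lies in it.
\end{proof}

We call $k$ a \emph{Graev limit} of the net. It remains to show that the subscripts of $k$ lie in $Q$, and that the net converges to $k$ in the topology of $P$.

\subsection{Approximating an isometry}

Let $(M,d)$ be a complete metric $P$-space with $d\le1$, and let $\rho\in\Nn(Q)$. The number
\[
\lambda_\rho(x)=\sup_{u\in Q}\big(d(ux,x)+d(utx,tx)-\rho(u)\big)\ \ge0
\]
measures the failure of $\rho$ to control the action of $Q$ at the points $x$ and $tx$. By continuity,
\begin{equation}\label{control}
d(gx,hx)+d(gtx,htx)\le\rho(g,h)+\lambda_\rho(x)\qquad\text{for all }g,h\in\Qb.
\end{equation}
We now enlarge $M$ and replace $t$ by an isometry whose conjugates are controlled by $\rho$ at every point. The price is an error of at most $\lambda_\rho(x)$ at $x$. The use of distance kernels together with a Graev seminorm comes from \cite{Us08}; the penalty $\lambda_\rho$ is what adapts it to our purpose.

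\begin{proposition}\label{approx}
There are a pseudometric space $(M_\rho,d_\rho)$ with an isometric action of $F\rtimes Q$, and a $Q$-equivariant isometric embedding $\iota:M\to M_\rho$, such that:
\begin{enumerate}
\item $M_\rho$ is a $P$-space.
\item $d_\rho(t\,\iota x,\iota\,tx)\le\lambda_\rho(x)$ for all $x\in M$.
\item $d_\rho(k\,\iota x,l\,\iota x)\le\Gamma_\rho(k,l)$ for all $x\in M$ and $k,l\in F$.
\item Let $k$ be a reduced word ending in $t_g^{\pm1}$, whose distinct subscripts are at $\rho$-distance at least $1$ from one another. Then $d_\rho(\iota y,k\,\iota z)\ge d(z,gM)$ for all $y,z\in M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\lambda=\lambda_\rho$ and $\Gamma=\Gamma_\rho$. For $g\in\Qb$ and $y,z\in M$ define
\[
R_g(y,z)=\inf_{h\in\Qb,\ x\in M}\big(d(y,htx)+\lambda(x)+\rho(g,h)+d(hx,z)\big).
\]
This is to be thought of as the distance from $y$ to $t_gz$. It has the following properties.
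\begin{itemize}
\item[(a)] $R_g(y,z)$ is $1$-Lipschitz in each of $y$, $z$ and $g$, and $R_{qg}(qy,qz)=R_g(y,z)$ for $q\in Q$.
\item[(b)] $R_g(y,z)\ge d(y,gM)$ and $R_g(y,z)\ge d(z,gM)$.
\item[(c)] $|d(y,y')-d(z,z')|\le R_g(y,z)+R_g(y',z')$.
\end{itemize}
Property (a) is clear and (b) follows from \eqref{control}. For (c), let $(h,x)$ and $(h',x')$ compete in the two infima. Since $d(htx,htx')=d(hx,hx')$, inequality \eqref{control} gives
\[
|d(htx,h'tx')-d(hx,h'x')|\le d(htx',h'tx')+d(hx',h'x')\le\rho(g,h)+\rho(g,h')+\lambda(x').
\]
Now (c) follows from the triangle inequality.

Extend $R$ to all words, reduced or not, by setting
\[
R_\emptyset=d,\qquad R_{t_g}=R_g,\qquad R_{t_g^{-1}}(y,z)=R_g(z,y),\qquad
R_{VW}(y,z)=\inf_{x\in M}\big(R_V(y,x)+R_W(x,z)\big).
\]
The last operation is associative, and by (a) it has $d$ as a unit. Properties (a) and (c) give $R_{t_g^\eps t_h^{-\eps}}+\rho(g,h)\ge d$. Every non-empty scheme has a pair of adjacent letters. Removing such pairs one at a time, we find that
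\begin{equation}\label{lower}
R_W+\Gamma(W)\ge d\qquad\text{for every word }W.
\end{equation}

Let $M_\rho=F\times M$, with
\[
d_\rho\big((k,y),(l,z)\big)=\inf_W\big(\Gamma(l^{-1}kW)+R_W(y,z)\big).
\]
Since $\Gamma$ is conjugation invariant, inverting words shows that $d_\rho$ is symmetric and concatenating them gives the triangle inequality. The formulas $k(l,z)=(kl,z)$ and $q(l,z)=(q\cdot l,qz)$ define an action of $F\rtimes Q$, which is isometric by (a). Put $\iota x=(1,x)$. The empty word shows that
\begin{equation}\label{upper}
d_\rho\big((k,y),(l,z)\big)\le\Gamma(k,l)+d(y,z).
\end{equation}
By \eqref{lower} and \eqref{upper}, $\iota$ is an isometric embedding, and it is clearly $Q$-equivariant.

Statement 1 follows from \eqref{orbit}, \eqref{upper} and Lemma \ref{criterion}. For statement 2, take $W=t_1$ and note that $R_1(tx,x)\le\lambda(x)$. Statement 3 is a case of \eqref{upper}.

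For statement 4, let $t_g^\eps$ be the last letter of $k$. Consider a word $W$ and a scheme of cost $c$ on the word $k^{-1}W$. We must show that $c+R_W(y,z)\ge d(z,gM)$, and we may assume $c<1$. If two letters of $k^{-1}$ were paired, then two adjacent letters of $k^{-1}$ would be paired. Since $k$ is reduced, they would have distinct subscripts, which would give $c\ge1$. So the first letter $t_g^{-\eps}$ of $k^{-1}$ is paired with a letter $t_h^\eps$ of $W$. Write $W=W't_h^\eps W''$ accordingly. The pairs do not cross, so the scheme restricts to $W''$ and $c\ge\rho(g,h)+\Gamma(W'')$. For all $x,x'\in M$, properties (a), (b) and \eqref{lower} give
\[
c+R_{t_h^\eps}(x',x)+R_{W''}(x,z)\ge d(x,gM)+d(x,z)\ge d(z,gM).
\]
Since $R_{W'}\ge0$, the required inequality follows.
\end{proof}

\section{Main Results: Completeness of free products and fundamental groups}

\subsection{Adjoining one free generator}

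Fix $N\in\Nn(P)$ with $N\le1$. Let $(M,d)$ be the complete metric $P$-space it determines, with basepoint $o$.

\begin{lemma}\label{sequence}
Suppose $Q$ is metrizable or $\omega$-narrow, and let $\rho_0\in\Nn(Q)$. There is a sequence of seminorms $\rho_n\ge\rho_0$ in $\Nn(Q)$ such that $\lambda_{\rho_n}(x)\to0$ for every $x\in M$.
\end{lemma}

\begin{proof}
If $Q$ is metrizable, let $\nu\in\Nn(Q)$ generate its topology and put $\rho_n=\rho_0+n\nu$. For fixed $x$, the function $d(ux,x)+d(utx,tx)$ is at most $2$ and tends to $0$ with $\nu(u)$. Hence $\lambda_{\rho_n}(x)\to0$.

If $Q$ is $\omega$-narrow, then every $Q$-orbit in $M$ is separable. Since the action is isometric, $QS$ is separable whenever $S\subseteq M$ is. By induction on word length the dense orbit $Po$ is separable. Let $x_1,x_2,\dots$ be dense in $M$ and put
\[
\rho_n(u)=\rho_0(u)+\sum_{j\le n}\big(d(ux_j,x_j)+d(utx_j,tx_j)\big).
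\]
Then $\lambda_{\rho_n}(x)\le4\min_{j\le n}d(x,x_j)$.
\end{proof}

Given such a sequence, write $(M_n,d_n)$ for the space $M_{\rho_n}$ of Proposition \ref{approx}, and write $\iota$ for each of the embeddings of $M$.

\begin{lemma}\label{exchange}
In this situation:
\begin{enumerate}
\item $d_n(p\,\iota x,\iota\,px)\to0$ for all $p\in P$ and $x\in M$.
\item Let $(k_\alpha)$ be a left Cauchy net in $K$ with Graev limit $k\in F$, and let $z=\lim k_\alpha o\in M$. Then $d_n(k\,\iota o,\iota z)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the actions are isometric, so the elements $p$ which satisfy statement 1 for every $x$ form a subgroup. It contains $Q$ by equivariance and $t$ by Proposition \ref{approx}(2).

For statement 2, let $Y$ be the set of sequences $(y_n)\in\prod_nM_n$ such that $d_n(y_n,\iota x)\to0$ for some $x\in M$. Give $Y$ the supremum pseudometric. By statement 1, $P$ acts on $Y$ by isometries. For such a sequence and $u\in Q$,
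\[
d_n(uy_n,y_n)\le2d_n(y_n,\iota x)+d(ux,x).
\]
This controls all large $n$ at once as $u\to1$, and each of the finitely many remaining $M_n$ is a $Q$-space. Thus $Y$ is a $Q$-space, and by Lemma \ref{criterion} it is a $P$-space.

Consequently the nets $(k_\alpha\iota o)$ in the spaces $M_n$ are Cauchy uniformly in $n$. Each of them converges to $k\,\iota o$ by Proposition \ref{approx}(3). Therefore $\delta_\alpha=\sup_nd_n(k\,\iota o,k_\alpha\iota o)$ tends to $0$. For each $\alpha$, statement 1 applied to $k_\alpha$ gives
\[
\limsup_nd_n(k\,\iota o,\iota z)\le\delta_\alpha+d(k_\alpha o,z).
\]
The right side tends to $0$ along the net.
\end{proof}

\begin{theorem}\label{onegenerator}
Let $Q$ be a Raikov complete group which is metrizable, $\omega$-narrow or locally compact. Then $K$ is Weil complete. Consequently $Q\ast\langle t\rangle$ is Raikov complete, and it is Weil complete if $Q$ is.
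\end{theorem}

\begin{proof}
Suppose first that $Q$ is metrizable or $\omega$-narrow. Let $(k_\alpha)$ be a left Cauchy net in $K$, and let $k\in F$ be a Graev limit of it (Proposition \ref{fox}).

We claim that $k\in K$. Suppose not. Multiplying the net and $k$ on the right by a fixed element of $K$, we may assume that the reduced word $k$ ends in $t_g^{\pm1}$ with $g\in\Qb\setminus Q$. Choose $\rho_0\in\Nn(Q)$ so that distinct subscripts of $k$ are at distance at least $1$. Let $N$, $M$ and $o$ be as above, with $N$ arbitrary, and take $\rho_n\ge\rho_0$ from Lemma \ref{sequence}. Proposition \ref{approx}(4) and Lemma \ref{exchange}(2) give
\[
d(o,gM)\le d_n(\iota z,k\,\iota o)\longrightarrow0.
\]
So $o=gy$ for some $y\in M$. Let $(g_i)$ be a net in $Q$ converging to $g$ in $\Qb$. Then $d(g_i^{-1}o,y)=d(gy,g_iy)\to0$, and hence $N(g_jg_i^{-1})=d(g_i^{-1}o,g_j^{-1}o)\to0$. This holds for every $N$, and $Q$ is a retract of $P$. Thus the left Cauchy net $(g_i)$ is Cauchy in $Q$. Raikov completeness gives $g\in Q$, a contradiction.

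Again let $N$ be arbitrary. Since $k\in K$, the two parts of Lemma \ref{exchange} show that $d(ko,z)=d_n(\iota\,ko,\iota z)\to0$. So $z=ko$, which says that $N(k^{-1}k_\alpha)\to0$. Therefore $k_\alpha\to k$ in $P$.

Now suppose that $Q$ is locally compact, and give the free group $K$ the topology of $F_M(Q)$. For compact $C\subseteq Q$, the continuous map $g\mapsto(c\mapsto t_{cg})$ extends to a continuous homomorphism from $F_M(Q)$ to the topological group of maps $C\to F_M(Q)$, with the compact-open topology. Hence the action $C\times F_M(Q)\to F_M(Q)$ is continuous. By local compactness, $F_M(Q)\rtimes Q$ is a topological group. The universal properties now show that the natural maps $P\to F_M(Q)\rtimes Q$ and $F_M(Q)\to P$ are continuous. So the subgroup $K$ of $P$ is isomorphic to $F_M(Q)$. The space $Q$ is paracompact, hence Dieudonn\'e complete, and $F_M(Q)$ is Weil complete by \cite{Si00}.

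Finally, let $w_\alpha=k_\alpha q_\alpha$ be a Cauchy net in $P$, or a left Cauchy net if $Q$ is Weil complete. Then $(q_\alpha)$ converges in $Q$. Hence $k_\alpha^{-1}k_\beta=q_\alpha(w_\alpha^{-1}w_\beta)q_\beta^{-1}\to1$. So $(k_\alpha)$ converges, and so does $(w_\alpha)$.
\end{proof}

\subsection{Free products of arbitrary families}

\begin{theorem}\label{main}
Let $(G_i)_{i\in I}$ be a family of Hausdorff topological groups which are all metrizable, or all $\omega$-narrow, or all locally compact. The free topological product $G=\ast_{i\in I}G_i$ is Raikov complete if and only if every $G_i$ is Raikov complete. It is Weil complete if and only if every $G_i$ is Weil complete.
\end{theorem}

\begin{proof}
Each factor is a retract of $G$ and hence a closed subgroup, so the conditions are necessary. For sufficiency we treat the Raikov case. The Weil case is obtained by reading ``left Cauchy'' for ``Cauchy''. Let $(w_\alpha)$ be a Cauchy net in $G$.

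Suppose first that $I=\{0,\dots,n-1\}$, and put $Q=\prod_iG_i$. Theorem \ref{onegenerator} applies to $Q$. Define a continuous homomorphism $j:G\to Q\ast\langle t\rangle$ by $j(g)=t^{-i}gt^i$ for $g\in G_i$. Define another,
\[
\psi:Q\ast\langle t\rangle\longrightarrow G^n\rtimes\Z/n,
\]
by including $Q$ in $G^n$ coordinatewise and sending $t$ to the cyclic shift which carries coordinate $i$ to coordinate $i+1$. Then $\psi j(w)=(w,1,\dots,1)$ for all $w\in G$. The net $j(w_\alpha)$ converges, so $(w_\alpha,1,\dots,1)$ converges, and therefore $(w_\alpha)$ does.

Now let $I$ be arbitrary. For finite $A\subseteq I$, let $r_A:G\to G$ be the retraction onto $\ast_{i\in A}G_i$ which kills the other factors. By the finite case, $r_A(w_\alpha)$ converges to an element $w_A$ of this subgroup. We show that the elements $w_A$ stabilize.

Let $b_i:G\to\Z[G]$ be the cocycle which equals $g-1$ for $g\in G_i$ and vanishes on the other factors. Write $w=g_1\cdots g_m$ in normal form. Then $b_i(w)$ is the sum of the differences $g_1\cdots g_s-g_1\cdots g_{s-1}$ over those $s$ with $g_s\in G_i$, and no terms cancel. So $b_i(w)=0$ exactly when $w$ has no letter from $G_i$.

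Together the $b_i$ form a cocycle $b:G\to\Z[G\times I]$, with $b(g)=g(1,i)-(1,i)$ for $g\in G_i$. Give $G$ the left uniformity and $I$ the discrete one. By Lemma \ref{cocycle}, the function $w\mapsto\langle b_i(w),f\rangle$ is continuous for each test function $f$ on $G$. By Lemma \ref{chains}, there is a finite $J\subseteq I$ such that $\langle b_i(w_\alpha),f\rangle\to0$ for all $f$ and all $i\notin J$. If $A\supseteq J$ and $i\in A\setminus J$, then
\[
\langle b_i(w_A),f\rangle=\lim_\alpha\langle b_i(r_Aw_\alpha),f\rangle=\lim_\alpha\langle b_i(w_\alpha),f\circ r_A\rangle=0
\]
for all $f$. Hence $b_i(w_A)=0$. It follows that $w_A=r_J(w_A)=w_J$ for every finite $A\supseteq J$.

It remains to see that $w_\alpha\to w_J$. Let $N\in\Nn(G)$. Consider the functions $y$ from the set of finite subsets of $I$ to $(G,N)$ which take finitely many values, with the supremum pseudometric. The group $G$ acts on them isometrically by $(wy)(A)=r_A(w)y(A)$, and each factor acts with continuous orbits. By Lemma \ref{criterion}, the seminorm $N^*(w)=\sup_AN(r_Aw)$ is continuous. Given $\eps>0$, choose $\alpha_0$ with $N^*(w_\beta^{-1}w_\alpha)\le\eps$ for $\alpha,\beta\ge\alpha_0$. For $\alpha\ge\alpha_0$, choose $A\supseteq J$ with $r_A(w_\alpha)=w_\alpha$. Then
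\[
N(w_J^{-1}w_\alpha)=\lim_\beta N\big(r_A(w_\beta^{-1}w_\alpha)\big)\le\eps.\qedhere
\]
\end{proof}

In particular, a free topological product of Polish groups is Raikov complete, whatever the number of factors. The theorem also identifies the completion when the factors are not complete.

\begin{corollary}
If the Hausdorff groups $G_i$ are all metrizable or all $\omega$-narrow, then the Raikov completion of $\ast_iG_i$ is the free topological product of the Raikov completions $\widehat G_i$.
\end{corollary}

\begin{proof}
The natural homomorphism $\ast_iG_i\to\ast_i\widehat G_i$ has dense image. The embedding of $\ast_iG_i$ in its completion factors continuously through it, so it is itself an embedding. Both hypotheses pass to completions, so its target is complete by Theorem \ref{main}.
\end{proof}

\subsection{Complete fundamental groups}

Suppose $Z$ is obtained from two disjoint path connected spaces $X$ and $Y$ by joining their basepoints with an arc. The topological van Kampen theorem gives $\pit(Z)\cong\pit(X)\ast\pit(Y)$ \cite[\S4.3]{Br}. Theorem \ref{main} therefore has the following consequence.

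\begin{corollary}
If $\pit(X)$ and $\pit(Y)$ are both metrizable or both $\omega$-narrow, and both are Raikov (resp.\ Weil) complete, then $\pit(Z)$ is Raikov (resp.\ Weil) complete.
\end{corollary}

\begin{example}
Join two copies of the infinite torus $\prod_{n\ge1}S^1$ by an arc. The fundamental group of this Peano continuum is $\Z^\omega\ast\Z^\omega$, and it is Weil complete.
\end{example}

Completeness of $\pit$ also passes to products of spaces. This follows from the next proposition, which answers a question raised in \cite[\S3.3]{Br}.

\begin{proposition}
For every family of based spaces, the natural map $\pit(\prod_iX_i)\to\prod_i\pit(X_i)$ is an isomorphism of topological groups.
\end{proposition}

\begin{proof}
The map is a continuous group isomorphism, and we use it to identify the underlying groups. Let $U$ and $V$ be neighborhoods of the identity in $\pit(\prod_iX_i)$ with $VV\subseteq U$. The map from $\Omega(\prod_iX_i)=\prod_i\Omega(X_i)$ to the fundamental group is continuous at the constant loop. So there is a finite set $A$ of indices with $\prod_{i\notin A}\pi_1(X_i)\subseteq V$. Since $\pit$ preserves finite products, $V$ also contains a neighborhood $W$ of the identity in $\prod_{i\in A}\pit(X_i)$. Then $W\times\prod_{i\notin A}\pi_1(X_i)\subseteq U$.
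\end{proof}

Loops in a wild one-dimensional space behave like infinite words, so Theorem \ref{main} does not apply to such spaces. The method of bounding the limit and then exchanging limits still does.

\begin{theorem}\label{peano}
If $X$ is a one-dimensional Peano continuum, then $\pit(X)$ is Weil complete.
\end{theorem}

\begin{proof}
The group is Hausdorff, since the continuous homomorphism $\phi:\pit(X)\to\check\pi_1(X)$ to the first shape group is injective \cite{EK98}.

There are finite graphs $T_n$ and based maps $p_n:X\to T_n$ and $q_n:T_n\to X$ such that $r_n=q_np_n$ converges uniformly to the identity. To obtain them, map $X$ to the nerve of a fine open cover in which no three members meet, and map the edges of the nerve back along small paths. We use the same letters for the induced homomorphisms.

Let $(w_\alpha)$ be a left Cauchy net in $\pit(X)$. Each $\pit(T_n)$ is discrete, so $p_n(w_\alpha)$ is eventually constant. Represent its eventual value by a reduced edge loop $\omega_n$, and put $\gamma_n=q_n\omega_n$.

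We first show that for every $N\in\Nn(\pit(X))$,
\begin{equation}\label{close}
\lim_\alpha\ \limsup_nN\big(w_\alpha,[\gamma_n]\big)=0.
\end{equation}
Let $r_\infty$ be the identity. The map $(\gamma,n)\mapsto[r_n\gamma]$ is continuous on $\Omega(X)\times(\mathbb N\cup\{\infty\})$. By the universal property of $\pit$, the homomorphism $w\mapsto(r_nw)_n$ is continuous into the group of convergent sequences in $\pit(X)$, with the topology of uniform convergence. So $\sup_nN(r_nw)$ is a continuous seminorm. Given $\eps>0$, for large $\alpha$ and all $n$ we therefore have $N(r_nw_\alpha,[\gamma_n])=\lim_\beta N(r_nw_\alpha,r_nw_\beta)\le\eps$. Since $r_nw_\alpha\to w_\alpha$ as $n\to\infty$, this proves \eqref{close}.

Next fix $\eps>0$, and call a path in $T_n$ \emph{short} if its image under $q_n$ has diameter less than $\eps$. For $v\in\pi_1(T_n)$, let $\ell_n(v)$ be the least number of short paths whose concatenation represents $v$, with $\ell_n(1)=0$. This is a seminorm. We claim that the numbers $\ell_n([\omega_n])$ are bounded.

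If not, choose $n_k$ with $\ell_{n_k}([\omega_{n_k}])\ge k^2$ and put
\[
L(w)=\sup_{k\ge1}\frac1k\,\ell_{n_k}(p_{n_k}w).
\]
The maps $r_n$ are equicontinuous. So for each loop $\gamma$ there is an $m$ such that $\ell_n([p_n\gamma'])\le m$ for all $n$ and all $\gamma'$ near $\gamma$. In particular $L$ is finite. For such $\gamma'$, the terms of $L([\gamma],[\gamma'])$ with $k>k_0$ are at most $2m/k_0$, and the first $k_0$ terms vanish once $\gamma'$ is close enough to $\gamma$. Thus $\gamma\mapsto[\gamma]$ is continuous for $L$. So is $\gamma\mapsto[\gamma]u$ for each fixed $u$, by continuity of concatenation. By Lemma \ref{criterion}, $L$ is continuous on $\pit(X)$. Hence $L(w_\alpha)$ is eventually bounded. But for each $k$ it is eventually at least $k$. This contradiction proves the claim.

Suppose a non-constant $\omega_n$ is homotopic to a concatenation of $m$ short paths. Lift both loops to the universal covering tree of $T_n$. The lift of $\omega_n$ is an arc contained in the union of the lifted short paths, and each of these meets the arc in a connected set. So $\omega_n$ can itself be cut into at most $m$ short paths. Consequently, for each $j\ge1$ there is an $m_j$ such that every $\gamma_n$ can be cut into at most $m_j$ pieces of diameter less than $1/j$.

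We finish with the classical compactness argument for curves. Let $\mu_{n,j}$ be the probability measure on $[0,1]$ which gives equal mass to the intervals of the $j$-th subdivision of $\gamma_n$, spread uniformly on each. Reparametrize $\gamma_n$ by the distribution function of $\sum_j2^{-j}\mu_{n,j}$. Every interval of the $j$-th subdivision now has length at least $2^{-j}/m_j$, so the loops $\gamma_n$ have become equicontinuous. By the Arzel\`a--Ascoli theorem a subsequence converges to a loop $\gamma$. Along it $[\gamma_n]\to[\gamma]$ in $\pit(X)$, and \eqref{close} gives $w_\alpha\to[\gamma]$.
\end{proof}

This bears on the question in \cite[\S3.4]{Br} of when $\phi$ is a topological embedding.

\begin{corollary}
For a one-dimensional Peano continuum $X$, the map $\phi:\pit(X)\to\check\pi_1(X)$ is a topological embedding only if it is surjective.
\end{corollary}

\begin{proof}
The image of $\phi$ is dense, because the canonical map to the nerve of a cover by connected open sets is surjective on fundamental groups. If $\phi$ is an embedding, its image is also complete and hence closed.
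\end{proof}

\begin{example}
For the Hawaiian earring, with generators $a_1,a_2,\dots$, the element $[a_1,a_2][a_1,a_3]\cdots$ of the shape group is not represented by a loop, since such a loop would traverse the first circle infinitely often. So $\phi$ is not an embedding, a fact obtained in \cite{Br} by means of semicoverings.
\end{example}

\section{Conclusions}

Free topological products of complete metrizable groups contain all their limits, as free topological groups of metrizable spaces do. The proof uses only the universal property of the free product, applied to suitable isometric actions.

The hypotheses on the factors enter at one point only. Propositions \ref{fox} and \ref{approx}, and the reductions in the proof of Theorem \ref{main}, hold for all Hausdorff groups. Metrizability or $\omega$-narrowness serves to make the approximating actions a sequence (Lemma \ref{sequence}), which is what yields equicontinuity in Lemma \ref{exchange}. For a general group they form only a net, and we have not been able to exchange the limits. The general problem therefore remains open, and it is equivalent to the following special case.

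\begin{question}
Is $Q\ast\Z$ Raikov complete for every Raikov complete group $Q$?
\end{question}

\end{document}
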